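\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\vv}{\mathsf v}

\begin{document}

\title[The thin part of non-singular solutions]{Sharp volume decay of the
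thin part of non-singular solutions of normalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(t)$ be a complete non-singular solution of the normalized Ricci flow
on an $n$-manifold of finite volume, whose average scalar curvature tends to
$-n\lambda<0$. On a noncompact $4$-manifold this is the case $\chi(M)\neq0$,
in which Fang, Zhang and Zhang proved that the volume of the thin part tends
to zero along a sequence of times. We determine the rate of decay, in every
dimension and at all times: for each $\epsilon>0$,
$$\Vol_{g(t)}\{x:\Vol B_{g(t)}(x,1)\leq\delta\}
\leq C_\epsilon(\delta+e^{-\lambda t})^{1-\epsilon}.$$
The exponent is optimal, and the estimate fails for $\epsilon=0$. The ends of
the Einstein limits decay at least at the exponential rate of a hyperbolic
surface cusp. It also follows that the volume of a Type III Ricci flow either
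is comparable to $\tau^{n/2}$ or is $O(\tau^{(n-1)/2+\epsilon})$, and that on
a closed manifold its diameter is $O(\tau^{1/2+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

The study of non-singular solutions of the Ricci flow goes back to Hamilton
\cite{H99}, who classified them on closed three manifolds. In the most
interesting case the manifold splits, for large time, into a thick part close
to finitely many hyperbolic manifolds of finite volume and a collapsed thin
part.

Recall that the normalized Ricci flow on an $n$-manifold $M$ is the equation
\begin{equation}\label{nrf}
\frac{\partial}{\partial t}g=-2Ric+\frac{2r}{n}g,
\end{equation}
where $r$ is the average of the scalar curvature $R$. A solution is
\textit{non-singular} if it is defined for $t\in[0,\infty)$ and its sectional
curvature is bounded independently of $t$. Our solutions are connected,
complete and of finite volume, and $M$ may be compact or not. For
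(\ref{nrf}) we normalize the volume to be $1$.

Fang, Zhang and Zhang studied these solutions in higher dimensions, on closed
manifolds in \cite{FZZ1} and on noncompact ones in \cite{FZZ}. They showed
\cite[Lemmas 3.2--3.5]{FZZ} that if $\liminf_{t\to\infty}r(t)<0$, then there
is $\lambda>0$ such that
\begin{equation}\label{neg}
r(t)\rightarrow-n\lambda,\qquad\int_M|Ric+\lambda g|^2dv_{g(t)}\rightarrow0.
\end{equation}
On a noncompact manifold, (\ref{neg}) holds unless the solution collapses
along a subsequence. On a noncompact $4$-manifold it holds exactly when
$\chi(M)\neq0$, and the main theorem of \cite{FZZ} then gives times
$t_k\to\infty$ at which $M$ is close to finitely many negative Einstein
manifolds outside a set whose volume tends to zero. The proof rests on the
Gauss-Bonnet-Chern formula and gives no rate. Bamler \cite{Ba} has since
obtained a thick-thin decomposition for immortal flows on closed manifolds of
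any dimension, with no curvature assumption, but it does not estimate the
volume of the thin part.

In this paper we find how fast this volume decays. Write
$$\vv(x,t)=\Vol_{g(t)}B_{g(t)}(x,1).$$

\begin{theorem}\label{t11}
Let $g(t)$ be a non-singular solution of {\rm(\ref{nrf})} on an $n$-manifold
$M$ satisfying {\rm(\ref{neg})}; for instance, let $M$ be a noncompact
$4$-manifold with $\chi(M)\neq0$. Then for every $\epsilon\in(0,1)$ there is
$C<\infty$ such that
\begin{equation}\label{main}
\Vol_{g(t)}\{x:\vv(x,t)\leq\delta\}\leq C(\delta+e^{-\lambda t})^{1-\epsilon}
\end{equation}
for all $t\geq0$ and $\delta>0$. If $M$ is closed, the term $e^{-\lambda t}$
can be omitted.
\end{theorem}

Since $\inj\geq c\,\vv$ by \cite{CGT}, the same bound holds for the set
$\{\inj\leq\delta\}$. The estimate is false for $\epsilon=0$, already in
dimension $4$; see Remark \ref{sharp}. It leads to the following form of the
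main theorem of \cite{FZZ}, in which the constants $\sqrt\lambda$ and
$\lambda/4$ are optimal for every $n\geq4$.

\begin{theorem}\label{t12}
Let $g(t)$ be as in Theorem \ref{t11}. Every sequence $t_k\to\infty$ has a
subsequence for which there are $N\geq1$, points $\{p_{k,l}\}_{l=1}^N$ and
domains $U_{k,l}\ni p_{k,l}$ such that, as $k\to\infty$:
\begin{itemize}
\item[(i).] $\dist_{g(t_k)}(p_{k,l_1},p_{k,l_2})\to\infty$ if $l_1\neq l_2$;
\item[(ii).] $(U_{k,l},g(t_k),p_{k,l})$ converges in $C^\infty_{loc}$ to a
complete manifold $(M_{\infty,l},g_{\infty,l},p_{\infty,l})$ with
$Ric=-\lambda g_{\infty,l}$, on which the essential spectrum of $-\triangle$
lies in $[\lambda/4,\infty)$;
\item[(iii).] $\Vol_{g(t_k)}(M\backslash\bigcup_lU_{k,l})\to0$, and for every
$\epsilon>0$ there is $C<\infty$ such that, for all $\rho>0$,
$$\lim_{k\to\infty}\Vol_{g(t_k)}\Big(M\backslash\bigcup_{l=1}^N
B_{g(t_k)}(p_{k,l},\rho)\Big)\leq Ce^{-(1-\epsilon)\sqrt\lambda\,\rho}.$$
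\end{itemize}
\end{theorem}

Both theorems come from an estimate that does not require the flow to be close
to Einstein anywhere. A solution $\tilde g(\tau)$, $\tau\geq0$, of the
unnormalized Ricci flow is of \textit{Type III} if $|Rm|\leq C/(1+\tau)$. In
that case $g(t)=e^{-2t}\tilde g(\frac12e^{2t})$ has uniformly bounded
curvature and solves
\begin{equation}\label{erf}
\frac{\partial}{\partial t}g=-2(Ric+g).
\end{equation}

\begin{theorem}\label{t13}
Let $g(t)$, $t\in[0,\infty)$, be a solution of {\rm(\ref{erf})} with
$|Rm|\leq\Lambda$. For every $\epsilon\in(0,1)$ there is
$C=C(n,\Lambda,\epsilon)$ such that, whenever $0\leq s\leq t$,
\begin{equation}\label{thin}
\Vol_{g(t)}\{x:\vv(x,t)\leq e^{-s}\}\leq Ce^{-(1-\epsilon)s}\Vol_{g(t-s)}(M).
\end{equation}
If $M$ is closed, then moreover
\begin{equation}\label{cover}
\int_M\vv^{-1}dv_{g(t)}\leq Ce^{\epsilon t}\int_M\vv^{-1}dv_{g(0)}.
\end{equation}
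\end{theorem}

\begin{corollary}\label{c14}
Let $\tilde g(\tau)$ be a Type III Ricci flow of finite volume on an
$n$-manifold $M$. Then either $\tau^{-n/2}\Vol(\tilde g(\tau))$ has a positive
limit, or
$$\Vol(\tilde g(\tau))=O(\tau^{\frac{n-1}{2}+\epsilon})
\quad\mbox{for every }\epsilon>0.$$
If $M$ is closed, then in both cases
$\diam(\tilde g(\tau))=O(\tau^{\frac12+\epsilon})$ for every $\epsilon>0$.
\end{corollary}

For comparison, the Type III bound by itself gives only
$\diam=O(\tau^C)$ with $C$ depending on the curvature, while the bound
$\diam=O(\tau^{1/2})$ appears as a hypothesis in the convergence theorems of
Lott \cite{Lo2} and Huang \cite{Hu}.

It is natural to ask whether the loss $\delta^{-\epsilon}$ in (\ref{main}) can
be replaced by $|\log\delta|^{\lfloor n/2\rfloor-1}$, as for products of
surfaces. Our compactness argument does not give this. We also do not prove
that the limit in Theorem \ref{t12} is independent of the sequence, and we use
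the curvature bound throughout.

Let us point out how the proof differs from that in \cite{FZZ}, and where its
ingredients come from. We spread a probability measure over the thin part and
follow it backwards by the conjugate heat equation. We show that the mean of
$\log\vv$ increases at rate almost $1$ or more, while the entropy of the
measure with respect to $\vv^{-1}dv$ can hardly decrease. The total volume
bounds the sum of these two quantities, and (\ref{thin}) follows. Both facts
are reduced to a Bochner formula for the nilpotent Killing fields of a
collapsed limit \cite{Fu,Lo1}, integrated against a stationary measure in the
spirit of Garnett \cite{Ga}. Rong \cite{Ro} used a Bochner argument to obstruct
collapse with negative Ricci curvature and bounded diameter; for Einstein
$4$-manifolds see Cheeger and Tian \cite{CT}. Entropy on the orbit space was
introduced by Lott \cite{Lo2} for abelian symmetry, following
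\cite{Pe,FIN}; see also \cite{GS}. For non-abelian symmetry we use the weighted
orbit volume of B\"ohm and Lafuente \cite{BL}, whose weights come from the work
of Kempf \cite{Ke} and Lauret \cite{La}. The stationary measure allows us to
apply these tools with no diameter bound and with a symmetry algebra that
changes from place to place.

Section 2 collects preliminary material. In Section 3 we state the key lemma
and deduce Theorem \ref{t13} and Corollary \ref{c14}. The key lemma is proved
in Section 4, and Theorems \ref{t11} and \ref{t12} in Section 5.

\section{Preliminaries}

In Sections 2--4, $g(t)$ is a solution of (\ref{erf}) with $|Rm|\leq\Lambda$,
and $\square=\partial_t-\triangle$. Unless we say otherwise, constants depend
only on $n$, $\Lambda$ and, where it occurs, $\epsilon$. By Shi's estimates
\cite{Sh}, all derivatives of the curvature are bounded for $t\geq\frac12$.

\subsection{Conjugate heat flows}
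A \textit{conjugate heat flow} with terminal time $T$ is a family of
probability measures $\nu_t$, $t\leq T$, satisfying
\begin{equation}\label{dual}
\frac{d}{dt}\int\Theta\,d\nu_t=\int\square\Theta\,d\nu_t
\end{equation}
for test functions $\Theta$. We always assume that $\nu_T$ either has a smooth
compactly supported density or is the Dirac mass at a point $x$. In the second
case we write $\nu_t=\nu_{x,T;t}$. For $t<T$ put $d\nu_t=e^{-f}dv$ and
$$S=\int f\,d\nu_t,\qquad\cF=\int(|\nabla f|^2+R+n)d\nu_t,$$
$$\cE=\int|Ric+g+\nabla^2f|^2d\nu_t.$$
After rescaling, Perelman's formulas \cite[\S1]{Pe} read
\begin{equation}\label{per}
S'=-\cF,\qquad\cF'=2\cE-2\cF.
\end{equation}
On a noncompact manifold, Gaussian heat kernel bounds justify the integrations
by parts, and (\ref{dual}) holds whenever $\Theta$ and its derivatives grow at
most exponentially; see \cite{CTY} and \cite[Appendix A]{Ba2}.

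Since $\cE\geq\cF^2/n$, we have $\cF'\geq\cF^2/n$ whenever $\cF\geq2n$. This
would force $\cF$ to blow up within time $\frac12$. Hence
\begin{equation}\label{Fbound}
\cF\geq-C\ \mbox{ for }t<T,\qquad\cF\leq2n\ \mbox{ for }t\leq T-1.
\end{equation}
In particular, for $t\leq T-1$,
\begin{equation}\label{EF}
\Big|\int_t^{T-1}(\cE-\cF)\,dt'\Big|\leq C.
\end{equation}

Let $Q\geq0$ be a symmetric $2$-tensor, bounded together with its derivatives.
As $\nabla^2e^{-f}=(df\otimes df-\nabla^2f)e^{-f}$, we have
$\int\langle\nabla^2f,Q\rangle d\nu_t\geq-\int\Div\Div Q\,d\nu_t$. Expanding
$|Ric+g+\nabla^2f-Q|^2\geq0$ therefore gives
\begin{equation}\label{test}
\cE\geq\int\big(2\langle Ric+g,Q\rangle-2\Div\Div Q-|Q|^2\big)d\nu_t.
\end{equation}

\subsection{Short loops}
We shall use equation (\ref{erf}) only for $t\geq1$. In this subsection and in
Section 4 it is convenient to have metrics for all $t\in\R$. So we replace
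$g(t)$ by $g(\theta(t))$, where $\theta:\R\to[\frac12,\infty)$ is a fixed smooth
function, constant for $t\leq0$ and equal to $t$ for $t\geq\frac34$.

Let $\cP\to M\times\R$ be the bundle of $g(t)$-orthonormal frames. Put
$\fg=\R^n\oplus\mathfrak{so}(n)$, with $|(V,A)|^2=|V|^2+|A|^2$, where $|A|$ is
the Hilbert-Schmidt norm. Each $\xi=(V,A)\in\fg$ defines a vector field $X_\xi$
on $\cP$, the sum of the horizontal field in direction $V$ and the vertical
field generated by $A$. We write $X_1,\dots,X_n$ for the standard horizontal
fields. One more field $X_0$ covers $\partial_t$ and moves frames by
$\partial_tu=-\frac12(\partial_tg)u$. We obtain complete vector fields
$X_\zeta$, $\zeta\in\hat\fg=\fg\oplus\R$, which trivialize $T\cP$. Their
structure functions are bounded together with all derivatives. Let $\Phi^\zeta$
be the time one map of $X_\zeta$.

Fix $r_0=r_0(n,\Lambda)>0$ so small that, for every $u\in\cP$, the map
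$\zeta\mapsto\Phi^\zeta u$ is a local diffeomorphism on the ball
$B_{100r_0}\subset\hat\fg$, and the pulled back fields differ from the constant
ones by at most $10^{-2}$. We call this ball, with these fields, the
\textit{local cover} at $u$. The fields on it are uniformly bounded in every
$C^k$.

A \textit{loop} at $u$ is a vector $\xi\in\fg$ with $|\xi|\leq10r_0$ and
$\Phi^\xi u=u$. It determines a deck transformation $\gamma_\xi$ of the local
cover, defined on $B_{50r_0}$, which preserves the vector fields and takes $0$
to $\xi$. If $|\xi-\xi'|\leq\rho/4$ with $\rho\leq r_0$, then
$\gamma_\xi^{-1}\gamma_{\xi'}$ corresponds to a loop of length at most $\rho$.
By the pigeonhole principle,
\begin{equation}\label{pack}
\#\{\mbox{loops at }u\}\leq
C(\rho)\,\#\{\mbox{loops at $u$ of length}\leq\rho\}.
\end{equation}

Choose a smooth radial function $\varphi:\fg\to[0,1]$, equal to $1$ on
$B_{r_0}$ and supported in $B_{2r_0}$. Summing over all loops at $u$, including
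$\xi=0$, define
$$D(u)=\log\sum_\xi\varphi(\xi)\geq0,\qquad
\mu_u=e^{-D(u)}\sum_\xi\varphi(\xi)\,\delta_\xi.$$
Thus $\mu_u$ is a probability measure on $\fg$. The function $D$ is
$O(n)$-invariant, so it is a function on $M\times\R$.

\begin{lemma}\label{l21}
All derivatives of positive order of $D$, and of $u\mapsto\int\psi\,d\mu_u$ for
any polynomial $\psi$, are bounded. Moreover $|D+\log\vv|\leq C$ for $t\geq1$.
\end{lemma}

\begin{proof}
By the implicit function theorem each loop depends smoothly on $u$, with
uniformly bounded derivatives. So the first assertion follows from
(\ref{pack}).

Let $B(u,\cdot)$ denote balls in the time slice of $\cP$, for the metric with
$|X_\xi|=|\xi|$. Under $\xi\mapsto\Phi^\xi u$, each point of $B(u,r_0)$ has at
least $C^{-1}e^D$ preimages in $B_{4r_0}\cap\fg$, and no point has more than
$Ce^D$, again by (\ref{pack}). Hence $e^D\Vol B(u,r_0)\leq C$ and
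$e^D\Vol B(u,4r_0)\geq C^{-1}$. The time slice has bounded curvature, so by
volume comparison both volumes are comparable to $\vv$.
\end{proof}

In particular $|\square e^{\beta D}|\leq Ce^{\beta D}$ for $|\beta|\leq1$. Thus,
if $1\leq t-s\leq t\leq T$,
\begin{equation}\label{mom}
\int e^{\beta D}d\nu_{t-s}\leq e^{Cs}\int e^{\beta D}d\nu_t.
\end{equation}

\subsection{Weights on a nilpotent Lie algebra}
A basis $\{K_a\}$ of a real Lie algebra $\fn$ and real weights $w_a$ define a
filtration $\fn_s={\rm span}\{K_a:w_a\geq s\}$. Call it \textit{admissible} if
$[\fn_s,\fn_{s'}]\subset\fn_{s+s'}$ for all $s,s'\in\R$. The next lemma is a
version of results in \cite{Ke,La,BL}. We include a direct proof.

\begin{lemma}\label{l22}
A nilpotent Lie algebra $\fn\neq0$ has a unique admissible filtration
minimizing $\sum(w_a-1)^2$. It is invariant under all automorphisms, and only
finitely many systems of weights occur in each dimension. Moreover:
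\begin{itemize}
\item[(a)] $w_a\geq0$, and $W:=\sum w_a=\sum w_a^2\geq1$;
\item[(b)] every automorphism $\phi$ satisfies
$$\int_0^\infty\log|\det(\phi|_{\fn_s})|\,ds=\log|\det\phi|.$$
\end{itemize}
\end{lemma}

\begin{proof}
In a fixed basis, admissibility means that $w_c\geq w_a+w_b$ whenever $K_c$
occurs in $[K_a,K_b]$. This defines a closed convex cone of weights, and only
finitely many such cones arise. So a minimizer exists, and its weights belong
to a finite list. Any two filtrations can be defined by a common basis, so
uniqueness follows from strict convexity. Uniqueness gives the invariance.

In particular the $\fn_s$ are ideals, so $w_c\geq\max(w_a,w_b)$ whenever $K_c$
occurs in $[K_a,K_b]$. It follows that the weights $\max(w_a,0)$ are
admissible, and minimality gives $w_a\geq0$. Scaling $w$ gives
$\sum w_a^2=\sum w_a$. The lower central series has positive admissible
weights, and a small multiple of them does better than $w=0$. So $w\neq0$, and
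then $\max w_a\geq1$. This proves (a).

For (b), let $\mathsf d$ act on the generalized $z$-eigenspace of $\phi$ as
multiplication by $\log|z|$. It is a real diagonalizable derivation preserving
each $\fn_s$. Define the filtration by a basis of eigenvectors of $\mathsf d$,
with eigenvalues $d_a$. The weights $w_a+\sigma d_a$ are admissible for all
$\sigma\in\R$. Hence $\sum w_ad_a=\sum d_a$, which is (b).
\end{proof}

For $\fn=0$ we put $W=0$.

\section{Type III solutions of finite volume}

We prove Theorem \ref{t13} in this section. Consider a sequence of solutions
$g_i(t)$ of (\ref{erf}) in dimension $n$ with $|Rm|\leq\Lambda$. Let $\nu^i_t$
be conjugate heat flows on them with terminal times $T_i$, and let $\alpha_i$
be probability measures on $[1,T_i)$. Write
$$\langle\Theta\rangle_i=\int\!\!\int\Theta\,d\nu^i_t\,d\alpha_i(t).$$
The key lemma is the following. Its proof occupies Section 4.

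\begin{lemma}\label{key}
Suppose that $\int\cE_i\,d\alpha_i\to\bar\cE<\infty$.
\begin{itemize}
\item[(a)] If $\langle e^{-D}\rangle_i\to0$, then $\bar\cE\geq1$.
\item[(b)] Suppose that the $\alpha_i$ are uniform on compact intervals whose
lengths tend to infinity, and that $\langle\square D\rangle_i\to m$. Then
$m\leq\bar\cE$. If also $\langle e^{-D}\rangle_i\to0$, then $m\geq1$.
\end{itemize}
\end{lemma}

If $\alpha_i$ is uniform on $[t_i,T_i-1]$ with $T_i-t_i\to\infty$, then
$\int\cE_i\,d\alpha_i$ is bounded by (\ref{Fbound}) and (\ref{EF}). So in this
case $\bar\cE$ and $m$ exist along a subsequence.

\begin{lemma}\label{l32}
For $\epsilon\in(0,1)$, $x\in M$ and $0\leq s\leq T-1$,
$$\int D\,d\nu_{x,T;T-s}\leq\max\{D(x,T)-(1-\epsilon)s,\,0\}+C.$$
\end{lemma}

\begin{proof}
We first show that there are $\ell>1$ and $D_0$ such that, if $t\geq\ell+1$ and
$D(x,t)\geq D_0$, then
\begin{equation}\label{step}
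\int D\,d\nu_{x,t;t-\ell}\leq D(x,t)-(1-\tfrac\epsilon2)\ell.
\end{equation}
Otherwise there are solutions $g_i$ and points $(x_i,T_i)$ with
$D(x_i,T_i)\geq i^2$ which violate (\ref{step}) for $\ell=i$. Take the flows
$\nu_{x_i,T_i;t}$, and let $\alpha_i$ be uniform on $[T_i-i,T_i-1]$. By
(\ref{mom}), $\langle e^{-D}\rangle_i\leq e^{Ci-i^2}\to0$. By (\ref{dual}) and
$|\square D|\leq C$, we have
$\limsup\langle\square D\rangle_i\leq1-\frac\epsilon2$. This contradicts Lemma
\ref{key}(b).

Put $Y=D(\cdot,t-\ell)-D(x,t)$. By (\ref{mom}),
$\int e^{|Y|}d\nu_{x,t;t-\ell}\leq C$. So for a small fixed $\beta>0$, inequality
(\ref{step}) gives
$$\int e^{\beta Y}d\nu_{x,t;t-\ell}\leq1-\beta(1-\tfrac\epsilon2)\ell+C\beta^2
\leq e^{-\beta(1-\epsilon)\ell}.$$
Using (\ref{mom}) where $D(x,t)<D_0$, we obtain for every $x$
$$\int e^{\beta D}d\nu_{x,t;t-\ell}\leq
e^{-\beta(1-\epsilon)\ell}e^{\beta D(x,t)}+C.$$
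Iterate this by the reproduction formula for the heat kernel, and use
(\ref{mom}) on the remaining interval of length less than $\ell$. The result is
$$\int e^{\beta D}d\nu_{x,T;T-s}\leq
C\big(e^{\beta(D(x,T)-(1-\epsilon)s)}+1\big).$$
Now apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{l33}
Let $\nu_T$ have a smooth compactly supported density, and put
$H(t)=S(t)+\int D\,d\nu_t$. Then for $\epsilon>0$ and $1\leq t\leq T$,
$$H(T)\leq H(t)+\epsilon(T-t)+C.$$
\end{lemma}

\begin{proof}
The function $H$ is continuous on $[1,T]$, and
$$H'=\int\square D\,d\nu_t-\cF\leq C.$$
Suppose there are examples with $H_i(T_i)>H_i(t_i)+\epsilon(T_i-t_i)+i$. Then
$T_i-t_i\to\infty$. Let $\alpha_i$ be uniform on $[t_i,T_i-1]$. Integrating the
formula for $H'$ and using (\ref{EF}), we get $m-\bar\cE\geq\epsilon$ along a
subsequence. This contradicts Lemma \ref{key}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
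Let $0\leq s\leq T-1$, and let $\nu_T$ have a smooth density compactly supported
in the open set $U=\{D(\cdot,T)>s\}$. Integrating Lemma \ref{l32} against
$\nu_T$ gives
$$\int D\,d\nu_{T-s}\leq\int D\,d\nu_T-(1-\epsilon)s+C.$$
By Jensen's inequality, $S(T-s)\leq\log\Vol_{g(T-s)}(M)$. So Lemma \ref{l33}
yields
$$S(T)\leq\log\Vol_{g(T-s)}(M)-(1-2\epsilon)s+C.$$
The supremum of $S(T)$ over all such densities is $\log\Vol_{g(T)}(U)$.
Therefore
$$\Vol_{g(T)}\{D>s\}\leq Ce^{-(1-2\epsilon)s}\Vol_{g(T-s)}(M).$$
By Lemma \ref{l21}, $\{\vv\leq e^{-s}\}\subset\{D>s-C_0\}$ for some $C_0\geq1$,
and volumes change by a bounded factor in time $C_0$. After renaming
$\epsilon$, this proves (\ref{thin}) for $C_0\leq s\leq T$. For $s\leq C_0$ the
inequality is trivial.

Now let $M$ be closed. By Jensen's inequality
$H(t)\leq\log\int e^Ddv_{g(t)}$, with equality when $\nu_t$ is proportional to
$e^Ddv$. Choose $\nu_T$ in this way and apply Lemma \ref{l33} with $t=1$. Since
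$e^D$ is comparable to $\vv^{-1}$, and the metrics $g(t)$, $0\leq t\leq1$, are
uniformly equivalent, we obtain (\ref{cover}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c14}]
Let $g(t)=e^{-2t}\tilde g(\frac12e^{2t})$ and $V(t)=\Vol(g(t))$. The scalar
curvature of $\tilde g(\tau)$ is at least $-n/2\tau$, so $V$ is non-increasing.
Suppose $V(t)\to0$. Fix $s$ so large that the factor $Ce^{-(1-\epsilon)s}$ in
(\ref{thin}) is at most $e^{-(1-2\epsilon)s}$. For large $t$ we have
$\vv\leq V(t)\leq e^{-s}$ everywhere, so
$V(t)\leq e^{-(1-2\epsilon)s}V(t-s)$. Thus $V(t)=O(e^{-(1-2\epsilon)t})$, which
is the asserted bound.

If $M$ is closed, volume comparison shows that any family of disjoint unit
balls has at most $C\int\vv^{-1}dv$ members. So (\ref{cover}) gives
$\diam(g(t))=O(e^{\epsilon t})$.
\end{proof}

\section{Collapsed limits of Type III solutions}

In this section we prove Lemma \ref{key}. Let $\cP$ now be the disjoint union
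of the frame bundles of the solutions $g_i$.

\subsection{A compact space of limits}
Let $\mathcal O$ be the countable family consisting of the following functions
on $\cP$, together with all their iterated derivatives along a basis of the
$X_\zeta$:
\begin{itemize}
\item the structure functions, and the components of $Rm$ and $\partial_tg$;
\item $e^{-D}$ and the first derivatives of $D$;
\item the moments of $\mu_u$.
\end{itemize}
All of them are bounded. To $u\in\cP$ associate the collection $\iota(u)$ of
functions
$$(\zeta_1,\dots,\zeta_j)\longmapsto O(\Phi^{\zeta_j}\cdots\Phi^{\zeta_1}u),
\qquad O\in\mathcal O,\ j\geq0.$$
Let $\Omega$ be the closure of $\iota(\cP)$ under locally uniform convergence.
By the Arzel\`a-Ascoli theorem it is compact and metrizable. The flows
$\Phi^\zeta$, the functions in $\mathcal O$ and the measures $\mu_u$ extend
continuously to $\Omega$.

The vector fields on the local cover at $u$ are determined by the structure
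functions along the rays from $u$, through a linear ODE. Hence the local covers
converge smoothly when $\iota(u_i)\to\omega$, and the limit depends continuously
on $\omega$. We call it the \textit{chart} at $\omega$. It is a piece of the
frame bundle of a smooth family of metrics, and $\zeta\mapsto\Phi^\zeta\omega$
carries its local flows to the flows on $\Omega$. We can therefore
differentiate functions on $\Omega$ in charts. Put
$$\square=X_0-\sum_{j=1}^nX_j^2,\qquad\Div\Div Q=\sum_{j,k=1}^nX_jX_kQ_{jk}.$$
Call a Borel function on $\Omega$ \textit{tame} if it is smooth in every chart
and each of its derivatives of positive order is bounded on $\Omega$. A tame
function need not be continuous or bounded.

Lift the measures $d\nu^i_t\,d\alpha_i(t)$ to $\cP$ by the Haar measure of
$O(n)$, and push them to $\Omega$. Along a subsequence they converge weakly to
a probability measure $\bP$, with expectation $\E$. Equation (\ref{erf}) holds
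at every point of its support.

\begin{claim}\label{c41}
If $Q$ is a bounded tame function with values in the nonnegative symmetric
matrices, then
\begin{equation}\label{testlim}
\bar\cE\geq\E\big[2\langle Ric+g,Q\rangle-2\Div\Div Q-|Q|^2\big].
\end{equation}
In the situation of Lemma \ref{key}{\rm(b)}, every tame $\Theta$ satisfies
\begin{equation}\label{stat}
\E[\square\Theta]=0.
\end{equation}
\end{claim}

\begin{proof}
Averaging over $O(n)$ shows that (\ref{dual}) and (\ref{test}) hold for
functions on $\cP$. Suppose first that $Q$, $\Theta$ and their derivatives are
continuous on $\Omega$. Then (\ref{testlim}) is the limit of (\ref{test}). Also,
by (\ref{dual}), $|\langle\square\Theta\rangle_i|$ is at most $2\sup|\Theta|$
divided by the length of the interval, which gives (\ref{stat}).

Next let $\Theta$ be bounded and tame. With a nonnegative mollifier $\psi_\rho$
on $\hat\fg$, supported in $B_\rho$, put
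$$J_\rho\Theta(\omega)=\int\Theta(\Phi^\zeta\omega)\psi_\rho(\zeta)\,d\zeta.$$
As $\rho\to0$, $J_\rho\Theta$ and its derivatives converge pointwise and
boundedly to those of $\Theta$. For fixed small $\rho$, a change of variables in
the chart shows that each derivative of $J_\rho\Theta$ has the form
$\int_{B_\rho}\Theta(\Phi^\zeta\omega)k(\omega,\zeta)d\zeta$, with $k$
continuous, bounded and independent of $\Theta$. Approximate $\Theta$ by
continuous functions in $L^2$ of the measure
$\int_{B_\rho}\Phi^\zeta_*\bP\,d\zeta$, and apply $J_\rho$. We obtain functions
with continuous derivatives which approximate $\Theta$ in $L^2(\bP)$ together
with two derivatives. The same construction applies to $Q$ and can be carried
out within the nonnegative matrices. This proves (\ref{testlim}), and
(\ref{stat}) for bounded $\Theta$.

For unbounded $\Theta$, apply (\ref{stat}) to $j\tanh(\Theta/j)$ and let
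$j\to\infty$.
\end{proof}

\subsection{Killing fields}
We identify a local Killing field $K$ with its $1$-jet
$(V,A)=(K,\nabla K)\in\fg$ in a given frame. At that frame, the lift of $K$ to
the frame bundle equals $X_{(V,A)}$. Recall that $\triangle K=-Ric(K)$ and that
$\nabla^2K$ is a contraction of $Rm$ with $K$.

Let $\fa$ be a Lie algebra of time independent Killing fields in a chart, with
basis $\{K_a\}$. For $0\leq\kappa\leq1$ put
$$G_{ab}=\langle V_a,V_b\rangle+\kappa\langle A_a,A_b\rangle,$$
$$L^\kappa_\fa=\tfrac12\log\det G,\qquad
Q^\kappa_\fa=\sum G^{ab}V_a\otimes V_b.$$
A change of basis leaves $Q^\kappa_\fa$ unchanged, and adds to $L^\kappa_\fa$ a
constant independent of $\kappa$. For $\kappa>0$ the matrix $G$ is positive
definite. In that case $Q^\kappa_\fa$, its derivatives and the derivatives of
$L^\kappa_\fa$ have bounds depending only on $n,\Lambda,\kappa$ and the order.
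Indeed, the $1$-jets solve a linear first order system whose coefficients are
the structure functions.

In a chart $D$ is defined up to an additive constant, since its derivatives are
defined on $\Omega$.

\begin{claim}\label{c42}
Near $0$, the measure $\mu_\omega$ is $c(\omega)>0$ times the Lebesgue measure
of a linear subspace $\fn(\omega)\subset\fg$. Near the center of each chart
these subspaces are the $1$-jets of a fixed nilpotent Lie algebra $\fn$ of time
independent Killing fields, and
\begin{equation}\label{cocycle}
D+L^1_\fn+\log c\quad\mbox{is constant.}
\end{equation}
If $e^{-D}$ vanishes at $\omega$, then $\fn(\omega)\neq0$.
\end{claim}

\begin{proof}
Let $\iota(u_i)\to\omega$. Along a subsequence, the deck transformations at
$u_i$ converge to a closed local group $\Gamma$ of transformations of the chart
preserving the fields $X_\zeta$ and the time. We use Fukaya's theorem
\cite[\S\S3--4]{Fu} that, under a uniform curvature bound, such a limit of local
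fundamental pseudogroups is a local Lie group with nilpotent Lie algebra; see
also \cite[\S5]{Lo1}. Call this algebra $\fn$. Its elements are lifts of Killing
fields, which are independent of time because they commute with $X_0$.

The counting measures of the deck transformations, multiplied by $e^{-D(u_i)}$,
subconverge to a left invariant measure on $\Gamma$. By (\ref{pack}) it is
finite and positive on small neighborhoods of the identity. As $\fn$ is
nilpotent, it is a Lebesgue measure on $\fn$ in exponential coordinates.

Let $\zeta$ be near $0$. The short loops at $\Phi^\zeta u_i$ correspond to the
same deck transformations. The $1$-jet of $K\in\fn$ is constant along the flow
of its lift, so the vector at $\zeta$ corresponding to $\exp K$ is the $1$-jet
of $K$ at $\zeta$. Hence, near $0$, $\mu_{\Phi^\zeta\omega}$ is
$e^{D(0)-D(\zeta)}$ times the image of a fixed Lebesgue measure on $\fn$ under
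the $1$-jet map. The Jacobian of this linear map is a constant times
$\exp L^1_\fn(\zeta)$. This proves everything except the last assertion.

If $D(u_i)\to\infty$, then by (\ref{pack}) there are nonzero loops $\xi_i\to0$.
Their integer multiples are loops and accumulate on a segment, so $\Gamma$ is
not discrete.
\end{proof}

Both $\fn(\omega)$ and $c(\omega)$ are read off from $\mu_\omega$, so they are
Borel. The bracket on $\fn(\omega)$ is given by the structure functions. Its
center $\fz$ and the filtration $\fn_s$ of Lemma \ref{l22} depend
semialgebraically on the bracket, so they are Borel too. Put
$$L^\kappa_w=\int_0^\infty L^\kappa_{\fn_s}ds,\qquad
Q^\kappa_w=\int_0^\infty Q^\kappa_{\fn_s}ds.$$
These are finite sums, with positive coefficients taken from a finite set.

Call $\omega$ \textit{singular} if $\fn(\omega)$ contains an element
$K=(0,A)\neq0$, and \textit{regular} otherwise. For such a $K$, the operator
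$\ad K$ acts on $1$-jets as the infinitesimal rotation $-A$. It is both skew and
nilpotent on $\fn$, so $K\in\fz$.

For $0<\kappa\leq1$ let
$$\eta_\kappa=\kappa\sum(|V_a|^2+|A_a|^2),$$
the sum being over a $G$-orthonormal basis of $\fn(\omega)$. Then
$\eta_\kappa\leq\dim\fg$, and $\eta_\kappa\to0$ as $\kappa\to0$ at every regular
point.

\begin{claim}\label{c43}
Let $\fa\subset\fn$ be a subalgebra, and take a basis of $\fa$ which is
$G$-orthonormal at a point of the support of $\bP$. At that point, uniformly in
$\kappa$,
\begin{equation}\label{boch}
-\square L^\kappa_\fa=\sum_a(|V_a|^2+|A_a|^2)
-\frac12\sum_{a,b}|A_aV_b+A_bV_a|^2+O(\eta_\kappa),
\end{equation}
\begin{equation}\label{divdiv}
\langle Ric+g,Q^\kappa_\fa\rangle-\Div\Div Q^\kappa_\fa
=-\square L^\kappa_\fa+O(\eta_\kappa).
\end{equation}
At regular points {\rm(\ref{boch})} holds for $\kappa=0$ with no error term.
\end{claim}

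\begin{proof}
We have $-\square L^\kappa_\fa=-\frac12\tr\square G-\frac12|\nabla G|^2$, and
\begin{align*}
\partial_t\langle V_a,V_b\rangle&=-2(Ric+g)(V_a,V_b),\\
\nabla\langle V_a,V_b\rangle&=-(A_aV_b+A_bV_a),\\
\triangle\langle V_a,V_b\rangle&=2\langle A_a,A_b\rangle-2Ric(V_a,V_b).
\end{align*}
Put $B_{ab}=\kappa\langle A_a,A_b\rangle$ and $|A|=\max_a|A_a|$. Since
$|V_a|\leq1$,
$$|\partial_tB|+|\triangle B|\leq C\eta_\kappa,\qquad
|\nabla B|\leq C\kappa|A|,\qquad|\nabla G|\leq C|A|.$$
So every term involving $B$ is $O(\eta_\kappa)$, which gives (\ref{boch}).

The Killing fields preserve the metric and the connection. Hence
$$K_c(G_{ab})=G([K_c,K_a],K_b)+G(K_a,[K_c,K_b]).$$
Because $\tr\ad=0$ on $\fa$, this gives $\sum_aK_a(G^{ab})=0$ identically.
Consequently
$$\Div Q^\kappa_\fa=\sum G^{ab}A_aV_b
=-\nabla L^\kappa_\fa+\frac12\sum G^{ab}\nabla B_{ab}.$$
The divergence of the last term is $O(\eta_\kappa)$. Finally
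$\partial_tL^\kappa_\fa=-\langle Ric+g,Q^\kappa_\fa\rangle+O(\eta_\kappa)$, and
(\ref{divdiv}) follows.
\end{proof}

\begin{claim}\label{c44}
Almost every point is regular, and $\bar\cE\geq\E[\dim\fz]$.
\end{claim}

\begin{proof}
Take $\fa=\fz$, so that $A_aV_b=A_bV_a$. The quantity
$\langle A_aV_b,V_c\rangle$ is symmetric in $a,b$ and skew in $b,c$, so it
vanishes. Thus the skew map $A_a$ sends the span of the $V_b$ to its orthogonal
complement. Since $Q^\kappa_\fz=\sum V_b\otimes V_b$ has eigenvalues in $[0,1]$,
we get for each $a$
$$|A_a|^2-2\sum_b|A_aV_b|^2\geq0.$$
At a singular point we may choose the basis with $V_1=0$. Then $A_1V_b=0$ for
all $b$, and for $a=1$ the left side equals $\kappa^{-1}$.

Now use (\ref{testlim}) with $Q=Q^\kappa_\fz$, together with (\ref{boch}),
(\ref{divdiv}) and $|Q|^2\leq\tr Q$. We obtain
$$\bar\cE\geq\E[\tr Q^\kappa_\fz]+2\kappa^{-1}\bP(\mbox{singular})
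-C\,\E[\eta_\kappa].$$
Let $\kappa\to0$. As $\eta_\kappa$ is bounded, the singular set is null. At
regular points $\tr Q^\kappa_\fz\to\dim\fz$ and $\eta_\kappa\to0$, so dominated
convergence finishes the proof.
\end{proof}

\begin{claim}\label{c45}
At regular points of the support of $\bP$, $-\square L^0_w\geq W$.
\end{claim}

\begin{proof}
By Engel's theorem, refine the filtration to a complete flag of ideals. We
obtain a basis defining the filtration such that the $V_a$ are orthonormal at
the given point, $w_1\leq w_2\leq\cdots$, and
$$A_aV_b-A_bV_a=\sum_c\sigma_{ab}^cV_c,\qquad
\sigma_{ab}^c=0\ \mbox{ unless }c>\max(a,b).$$
By (\ref{boch}),
\begin{equation}\label{quad}
-\square L^0_w-W=\sum_aw_a|A_a|^2
-\frac12\sum_{a,b}\min(w_a,w_b)|A_aV_b+A_bV_a|^2.
\end{equation}
Write $A_aV_b=h_{ab}+\sum_c\Gamma_{abc}V_c$, with $h_{ab}=h_{ba}$ orthogonal to
all $V_c$. As $A_a$ is skew,
$$|A_a|^2\geq2\sum_b|h_{ab}|^2+\sum_{b,c}\Gamma_{abc}^2.$$
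Insert this in (\ref{quad}). The terms containing $h$ add up to
$$2\sum_{a,b}(w_a-\min(w_a,w_b))|h_{ab}|^2\geq0.$$
For the remaining terms we have
$$2\Gamma_{abc}=\sigma_{ab}^c-\sigma_{bc}^a+\sigma_{ca}^b,\qquad
\Gamma_{abc}+\Gamma_{bac}=\sigma_{ca}^b+\sigma_{cb}^a.$$
These vanish unless the indices are distinct. The six permutations of a triple
$a<b<c$ together contribute
$$\Big(\frac{w_a+w_b+w_c}{2}-w_a-w_b\Big)(\sigma_{ab}^c)^2
=\frac{w_c-w_a-w_b}{2}(\sigma_{ab}^c)^2,$$
which is nonnegative because the filtration is admissible.
\end{proof}

\begin{claim}\label{c46}
In the situation of Lemma \ref{key}{\rm(b)}, $m=\E[-\square L^\kappa_w]$ for
every $\kappa\in(0,1]$.
\end{claim}

\begin{proof}
The function $\square D$ is continuous on $\Omega$, so $m=\E[\square D]$. By
(\ref{cocycle}), $\log c$ is tame. Hence (\ref{stat}) gives
$m=\E[-\square L^1_\fn]$.

We next show that $L^1_w-L^1_\fn$ agrees in each chart, up to a constant, with a
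tame function. Isomorphism of Lie brackets on $\R^k$ is a semialgebraic
equivalence relation, so it has a semialgebraic set of representatives. Let
$\phi$ be an isomorphism from the appropriate representative $\fn'$ to
$\fn(\omega)$, and put
$$b(\omega)=\int_0^\infty\log|\det(\phi|_{\fn'_s})|\,ds-\log|\det\phi|.$$
Here determinants are taken with respect to the inner products of $\R^k$ and
$\fg$. By Lemma \ref{l22}(b), $b(\omega)$ is independent of $\phi$, so it is a
well defined Borel function. In a chart we may take for $\phi$ a fixed
isomorphism $\fn'\to\fn$ followed by the $1$-jet map. Then $b$ equals
$L^1_w-L^1_\fn$ up to a constant, as required.

Finally $L^\kappa_w-L^1_w$ is tame. Applying (\ref{stat}) to this function and
to $b$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
If $\langle e^{-D}\rangle_i\to0$, then $e^{-D}=0$ almost everywhere. By Claim
\ref{c42}, $\fn\neq0$ almost everywhere, and so $\dim\fz\geq1$ and $W\geq1$.
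Part (a) now follows from Claim \ref{c44}. For part (b) it is enough to show
that
$$\E[W]\leq m\leq\bar\cE.$$

Put $y=L^0_w-L^1_w\in[-\infty,0]$. It is finite at regular points. Let
$\theta_j$ be a smooth convex function with $\theta_j'=0$ on $(-\infty,-j-1]$
and $\theta_j'=1$ on $[-j,\infty)$. Each $L^0_{\fn_s}-L^1_{\fn_s}$ is
nonpositive, so where $y\geq-j-1$ all those with $s>0$ are uniformly bounded
below. There the matrices $G$ for $\kappa=0$ and $\kappa=1$ are comparable on
these $\fn_s$. Hence $\theta_j(y)$ is tame. By (\ref{stat}), convexity and Claim
\ref{c45},
$$0=\E[-\square\,\theta_j(y)]\geq\E[-\theta_j'(y)\square y]
\geq\E\big[\theta_j'(y)(W+\square L^1_w)\big].$$
Letting $j\to\infty$ and using Claims \ref{c44} and \ref{c46}, we get
$m\geq\E[W]$.

Now take $Q=Q^\kappa_w$ in (\ref{testlim}). By (\ref{divdiv}) and Claim
\ref{c46},
$$\bar\cE\geq2m-\E[|Q^\kappa_w|^2]-C\,\E[\eta_\kappa].$$
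As $\kappa\to0$, $|Q^\kappa_w|^2$ stays bounded, and at regular points it tends
to $\sum w_a^2=W$. Therefore $\bar\cE\geq2m-\E[W]\geq m$.
\end{proof}

\section{The thin part of non-singular solutions}

We return to a non-singular solution $g(t)$ of (\ref{nrf}) satisfying
(\ref{neg}). Constants may now depend on the solution.

\begin{proof}[Proof of Theorem \ref{t11}]
Put
$$\psi(t)=\exp\Big(-\frac2n\int_0^tr\Big),\qquad
\tau=\frac12+\int_0^t\psi,\qquad\hat t=\frac12\log2\tau.$$
Then $\psi g$ is a Ricci flow in the time $\tau$, and
$\hat g=\frac{\psi}{2\tau}g$ solves (\ref{erf}) in the time
$\hat t\in[0,\infty)$. By (\ref{neg}) and l'H\^opital's rule,
$$\frac{d\hat t}{dt}=\frac{\psi}{2\tau}\rightarrow\lambda.$$
So $\hat g$ is a multiple of $g$ by a factor bounded above and below. It has
bounded curvature and volume, and the volumes of unit balls for $g$ and
$\hat g$ are comparable. It is thus enough to estimate the thin part of
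$\hat g$, for $\delta\leq1$.

Apply (\ref{thin}) with $s=\min(\hat t,-\log\delta)$. This gives
$$\Vol_{\hat g}\{\vv\leq\delta\}\leq C\max(\delta,e^{-\hat t})^{1-\epsilon}.$$
Since $\hat t\geq(1-\epsilon)\lambda t-C$, we obtain (\ref{main}) after renaming
$\epsilon$. If $M$ is closed and $\delta\leq e^{-\hat t}$, we use (\ref{cover})
instead:
$$\Vol_{\hat g}\{\vv\leq\delta\}\leq\delta\int_M\vv^{-1}dv_{\hat g}
\leq C\delta e^{\epsilon\hat t}\leq C\delta^{1-\epsilon}.$$
This proves the last assertion.
\end{proof}

For Theorem \ref{t12} we need the following facts about the limits.

\begin{lemma}\label{l51}
Let $(X,h,p)$ be a complete pointed $n$-manifold of finite volume with $Ric=-h$
and $|Rm|\leq\Lambda$. Then $\Vol(X)\geq v_0(n,\Lambda)>0$, the essential
spectrum of $-\triangle$ lies in $[\frac14,\infty)$, and
$$\int_Xe^{c\dist(p,\cdot)}dv<\infty\quad\mbox{for every }c<1.$$
\end{lemma}

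\begin{proof}
The metric $h$ is a static solution of (\ref{erf}). For large
$s=s(n,\Lambda)$, inequality (\ref{thin}) shows that $\{\vv\leq e^{-s}\}\neq X$.
This gives the volume bound. For the rest we may assume that $X$ is noncompact.

We claim that for each $b\in(0,1)$ there is a compact set such that
\begin{equation}\label{poin}
4\int|\nabla\phi|^2dv\geq b^2\int\phi^2dv
\end{equation}
for all $\phi\in C^\infty_c(X)$ supported outside it. Otherwise there are
$\phi_i$, with supports tending to infinity, such that $\int\phi_i^2dv=1$ and
$4\int|\nabla\phi_i|^2dv<b^2$. Let $\nu^i$ be the conjugate heat flow with
terminal time $T_i=i$ and terminal density $\phi_i^2$. Let $\alpha_i$ be
proportional to $e^{2t}dt$ on $[1,i)$.

Here $\cF_i=\int|\nabla f|^2d\nu^i_t\geq0$. The Bakry-\'Emery estimate
$|\nabla e^{s\triangle}\phi_i^2|\leq e^se^{s\triangle}|\nabla\phi_i^2|$ and the
Cauchy-Schwarz inequality give $\limsup_{t\to T_i}\cF_i(t)\leq b^2$. By
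(\ref{per}), $(e^{2t}\cF_i)'=2e^{2t}\cE_i$. Therefore
$$\int\cE_i\,d\alpha_i\leq\frac{b^2}{1-e^{2-2i}}.$$
Because the volume is finite, $\vv\to0$ at infinity. So
$\langle e^{-D}\rangle_i\to0$, by Lemma \ref{l21}, (\ref{mom}) and
$e^{-D}\leq1$. This contradicts Lemma \ref{key}(a) and proves (\ref{poin}).

The bound on the essential spectrum follows from (\ref{poin}). We deduce the
volume decay as in Brooks \cite{Br}. Let $0<c<b<1$, and let $\beta$ be a cutoff
which vanishes near the compact set above and equals $1$ near infinity. As $X$
is complete and of finite volume, (\ref{poin}) extends to
$\phi=\beta\exp(\frac c2\min(\dist(p,\cdot),\rho))$. Then
$$\frac b2\|\phi\|_{L^2}\leq\|\nabla\phi\|_{L^2}\leq\frac c2\|\phi\|_{L^2}+C,$$
with $C$ independent of $\rho$. Let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
Suppose that $\vv(p_k,t_k)$ is bounded below by a positive constant. By
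\cite{CGT} and Hamilton's compactness theorem \cite{H95}, a subsequence of
$(M,g(t_k),p_k)$ converges smoothly to a complete manifold of volume at most
$1$, with the same curvature bound. By (\ref{neg}) the limit satisfies
$Ric=-\lambda g_\infty$. Lemma \ref{l51}, applied to $\lambda g_\infty$, bounds
its volume below by a constant $v_1>0$ depending only on the solution.

By Theorem \ref{t11} there is at least one such sequence $p_{k,1}$. Passing to
subsequences, add further sequences $p_{k,l}$, with $\vv$ bounded below and with
distance to the earlier ones tending to infinity, for as long as this is
possible. The volumes of the limits add up to at most $1$, so the process stops
after $N\leq1/v_1$ steps. Let $U_{k,l}=B_{g(t_k)}(p_{k,l},\rho_k)$, where
$\rho_k\to\infty$ slowly enough. Then (i) and (ii) hold, the spectral bound
coming from Lemma \ref{l51}.

By maximality, for each $\delta>0$ the set $\{\vv(\cdot,t_k)>\delta\}$ stays
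within a bounded distance of the points $p_{k,l}$. So Theorem \ref{t11} gives
$\sum_l\Vol(M_{\infty,l})=1$ and
$\Vol_{g(t_k)}(M\backslash\bigcup_lU_{k,l})\to0$. The limit in (iii) is
therefore
$$\sum_{l=1}^N\Vol\big(M_{\infty,l}\backslash B(p_{\infty,l},\rho)\big),$$
which is at most $Ce^{-(1-\epsilon)\sqrt\lambda\,\rho}$ by Lemma \ref{l51}.
\end{proof}

\begin{remark}\label{sharp}
Let $\Sigma$ be a noncompact hyperbolic surface of finite area. On a cusp
$d\rho^2+e^{-2\rho}d\theta^2$ we have $\vv\asymp e^{-\rho}$. For $n\geq4$, let
$Z^{n-2}$ be a closed hyperbolic manifold scaled so that $Ric=-g$. Then
$\Sigma\times Z$ is a static solution of both (\ref{nrf}) and (\ref{erf}), with
$\lambda=1$ before its volume is normalized. On it
$\Vol\{\vv\leq\delta\}\asymp\delta$, the volume outside a ball of radius $\rho$
is comparable to $e^{-\rho}$, and the essential spectrum starts at $\frac14$. So
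the exponent in Theorem \ref{t11} and the constants $\sqrt\lambda$ and
$\lambda/4$ in Theorem \ref{t12} cannot be increased.

On the product of $j$ copies of $\Sigma$,
$$\Vol\{\vv\leq\delta\}\asymp\delta|\log\delta|^{j-1}.$$
Thus (\ref{main}) fails for $\epsilon=0$ on the $4$-manifold
$\Sigma\times\Sigma$, which has $\chi\neq0$.

Finally, the Ricci flow on the product of a circle and a closed hyperbolic
$(n-1)$-manifold has volume comparable to $\tau^{(n-1)/2}$ and diameter
comparable to $\tau^{1/2}$. So the exponents in Corollary \ref{c14} are optimal
as well.
\end{remark}

\end{document}
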